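\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Large scale behavior of the optimal storage policy\\ under correlated and heterogeneous requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a local memory that holds $C$ out of $N$ items and is managed causally. Carrasco, Ferragut and Paganini showed that, for independent request processes from a scale family, the optimal policy tends to a threshold rule on the stochastic intensities. We prove a threshold limit, and a formula for the optimal miss probability, without independence. It holds for every catalog of finite mean request rate per item that is stationary in time and in the item index. No mixing condition is needed, and stochastic intensities need not exist. The limiting threshold is random in general, and we give a necessary and sufficient condition for a deterministic threshold to predict the right performance. For independent requests we remove the scale family, uniform integrability and regularity hypotheses, and obtain the optimal order of the error. We also show that the errors in the miss probability, summed over all memory sizes, never exceed $1/2$, and we compute the second order term for smooth scale families.
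\end{abstract}

\section{Introduction}

A local memory, or cache, keeps a few items of a large catalog close to where they are needed. Its performance is measured by the \emph{miss probability}, the fraction of requests that find their item absent. When requests are modeled by point processes, the best policy that does not look into the future is easy to describe: it holds at each instant the $C$ items of largest stochastic intensity. The miss probability of this policy bounds that of any practical algorithm. It is hard to evaluate, however, because the ranking couples all the items.

\citet{cfp24} showed that the coupling disappears in large systems. In their model the items are requested by independent renewal processes that differ only by a time scale, and the empirical distribution of the popularities has a weak limit. Their main theorem says that the empirical distribution of the intensities then converges to some $G_\infty$. If $C/N\to c$, the intensity needed to enter the memory converges to the $1-c$ quantile of $G_\infty$, provided that quantile is unique. Under further hypotheses (uniformly integrable popularities, no ties, no atom at the threshold) they obtain the limit of the miss rate. The journal version \citep{cfp26} formulates the limit for scale families that need not be renewal. Our references to numbered statements are to the 2024 version.

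The most restrictive of these hypotheses is independence. A request for one block of a file announces a request for the next, and one external event can raise the demand for many items. In such a system the intensity of an item depends on the past of all the others. It therefore changes as the catalog grows, and in the limit it may cease to exist. The purpose of this paper is to prove the threshold limit in this generality. We also return to the independent case, to find out how accurate the limit is.

\subsection{Related work}

The optimality of ranking by hazard rates is due to \citet{panigrahy22}, who also treat Markov-modulated requests when the modulating state is disclosed to the policy. Threshold rules with a constraint on the mean occupation appear, in the form of optimal timers, in \citet{ferragut18}. \citet{jelenkovic09} prove that static caching is asymptotically optimal for a class of modulated requests. For LRU, the accuracy of a decoupled approximation under independent stationary requests is studied by \citet{jiang18}. Modulated traffic and mixtures of sources are among the directions proposed in \citet{cfp24}.

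The optimal miss rate is the expectation of a trimmed sum, or equivalently of an integrated empirical quantile function. Laws of large numbers for such statistics are classical for independent samples \citep{goldie77} and for stationary sequences \citep{aaronson96}; see \citet{gribkova25} for their bias and fluctuations. They do not apply directly here, because the intensities seen by a finite system do not form a stationary sequence. To construct the limit we use the standard correspondence between the finite invariant measures of a nonsingular map and the fixed vectors of its unitary operator; see \citet{krengel85} for background.

The worst case constant in Theorem~\ref{thm:finite}(a) is not new. It is the correlation gap of the uniform matroid \citep{yan11,kashaev21}. We include a short derivation and show that renewal traffic attains it.

\subsection{Main contributions}

Our main result, Theorem~\ref{thm:main}, gives the limits of the empirical distribution of intensities, of the threshold and of the optimal miss probability for every catalog that is stationary in time and in the item index. This includes all exchangeable catalogs, and models with hidden modulation, mutual excitation or simultaneous requests. The limit is a lower bound on the miss probability at every finite size. Convergence can be arbitrarily slow (Proposition~\ref{prop:slow}), so no rate can be added to the theorem.

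The second contribution is an exact identity for the error of the deterministic threshold approximation (Theorem~\ref{thm:sum}). For catalogs with stochastic intensities, arbitrarily dependent and heterogeneous, it determines exactly when this approximation is asymptotically correct.

The third concerns independent requests. Theorem~\ref{thm:indep} contains Theorems 2--4 of \citet{cfp24}. It allows a different law for each item, needs none of the further hypotheses listed above, and has an error term of optimal order. Theorems~\ref{thm:finite} and~\ref{thm:second} add bounds for all $N$ and $C$, and the second order term. As an application we obtain exact asymptotics for Zipf exponents $\beta\geq1$, where the earlier theorem says only that the miss probability vanishes.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:optimal} identifies the optimal policy. The main theorem is proved in Section~\ref{sec:main}. Deterministic thresholds are the subject of Section~\ref{sec:threshold}, and independent requests that of Section~\ref{sec:indep}. Examples and conclusions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusions}. Two proofs are deferred to the Appendix.

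\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Palm measures and stochastic intensities}

A \emph{catalog} is a finite or countable family $(\Phi_i)_{i\in I}$ of jointly stationary simple point processes on $\mathbb{R}$, with mean rates $\lambda_i\in(0,\infty)$. Different processes may have points in common. The strict past of item $i$, seen from time $t$, is
\[
W_i(t)=\{\tau-t:\ \tau\in\Phi_i,\ \tau<t\},
\]
an element of the space $\mathbb{W}$ of locally finite configurations on $(-\infty,0)$. Write $W(t)=(W_i(t))_{i\in I}\in\Omega:=\mathbb{W}^I$. On $\Omega$ we consider the law $\p$ of $W(0)$ and the measures
\begin{equation}\label{eq:palm}
\mu_i(A)=\E\int_{(0,1]}\one_A(W(t))\,\Phi_i(dt).
\end{equation}
Thus $\mu_i$ has mass $\lambda_i$, and $\mu_i/\lambda_i$ is the law of the past at a typical request for $i$.

By Papangelou's theorem \citep[Section 1.9]{bb03}, $\Phi_i$ has a stochastic intensity with respect to the joint history of the catalog if and only if $\mu_i\ll\p$. In that case the intensity is $\lambda_i(t)=(d\mu_i/d\p)(W(t))$. We work with the measures $\mu_i$, which always exist.

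\subsection{Quantiles and trimmed sums}

The quantile function of a distribution function $G$ on $[0,\infty)$ is $Q(p)=\inf\{x\geq0:G(x)\geq p\}$, for $0\leq p<1$. Subscripts and accents on $G$ carry over to $Q$. Weak convergence is denoted by $\Rightarrow$.

\begin{lemma}\label{lem:quant}
(a) Suppose that $G_N\Rightarrow G$ and $p_N\to p\in[0,1)$. Then $\int_0^{p_N}Q_N\to\int_0^pQ$, and the distance from $Q_N(p_N)$ to $[Q(p),Q(p+)]$ tends to zero.

(b) If $\int_0^pQ_N\to\int_0^pQ$ for all rational $p\in(0,1)$, then $G_N\Rightarrow G$.
\end{lemma}

\begin{proof}
Weak convergence is equivalent to $Q_N\to Q$ at the continuity points of $Q$ in $(0,1)$ \citep[Lemma 21.2]{vaart98}. Part (a) follows by monotonicity, the left continuity of $Q$ and bounded convergence. For (b), bound $Q_N(p)$ above and below by the averages of $Q_N$ over intervals with rational endpoints to the right and to the left of $p$. Letting $N\to\infty$ and shrinking the intervals to $p$ gives $Q_N(p)\to Q(p)$ whenever $Q$ is continuous at $p$.
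\end{proof}

For $y\in[0,\infty)^N$ and an integer $1\leq C\leq N$, let $T_C(y)$ be the sum of the $N-C$ smallest coordinates. With $Q_y$ the empirical quantile function of $y$,
\begin{equation}\label{eq:T}
T_C(y)=\min_{\substack{a\in[0,1]^N\\ \sum a_i\leq C}}\sum_iy_i(1-a_i)
=\int_0^\infty\big(\#\{i:y_i>x\}-C\big)^+dx
=N\int_0^{1-C/N}Q_y(p)\,dp .
\end{equation}
The first expression shows that $T_C$ is concave and $1$-Lipschitz for the $\ell^1$ norm. Each term of $T_C(y)$ is at most the $C$-th largest coordinate, whose square root is at most $C^{-1}\sum_i\sqrt{y_i}$. Hence
\begin{equation}\label{eq:root}
\frac{T_C(y)}{N}\leq\Big(\frac1C\sum_i\sqrt{y_i}\Big)^2 .
\end{equation}

\section{Optimal storage for general request processes}\label{sec:optimal}

Consider a catalog of $N$ items with total rate $\lambda^N=\sum_i\lambda_i$. A \emph{causal policy} for a memory of size $C$ is a measurable map $a:\Omega\to\{0,1\}^N$ with $\sum_ia_i\leq C$. Item $i$ is stored at time $t$ when $a_i(W(t))=1$. This is the canonical form of a stationary predictable process \citep[Section 1.8]{bb03}, so these are the policies of \citet{cfp24}. By \eqref{eq:palm}, the miss rate of $a$ is $\sum_i\int(1-a_i)\,d\mu_i$. We write $m_N^*(C)$ for its minimum, and $M_N^*(C)=m_N^*(C)/\lambda^N$ for the optimal miss probability.

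The ranking rule of \citet{panigrahy22} and \citet{cfp24} extends at once to this setting.

\begin{proposition}\label{prop:opt}
Let $\nu$ be a probability on $\Omega$ that dominates every $\mu_i$, and let $Y_i=d\mu_i/d\nu$. It is optimal to store the $C$ items with largest $Y_i$, and $m_N^*(C)=\E_\nu T_C(Y)$.
\end{proposition}

\begin{proof}
The miss rate of $a$ is $\E_\nu\sum_iY_i(1-a_i)$. Minimize the integrand using \eqref{eq:T}.
\end{proof}

We call the $Y_i$ the \emph{intensities relative to $\nu$}. When $\nu=\p$ is allowed, they are the usual stochastic intensities at time $0$.

For independent processes one can work under $\p$ even when it does not dominate the $\mu_i$. Let $\p_i$ and $\mu_i'$ be the $i$-th marginals of $\p$ and $\mu_i$. Let $X_i$ be a finite density of the absolutely continuous part of $\mu_i'$ with respect to $\p_i$, redefined as $\infty$ on a $\p_i$-null set that carries the singular part. Under $\p$ the $X_i$ are independent, and $\E X_i\leq\lambda_i$. If $\Phi_i$ has a stochastic intensity, then $X_i=\lambda_i(0)$.

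\begin{proposition}\label{prop:ind}
For independent processes it is optimal to store the $C$ items with largest $X_i$, and $m_N^*(C)=\E T_C(X)$.
\end{proposition}

\begin{proof}
Condition on $\Phi_i$ in \eqref{eq:palm} and use the stationarity of the other processes. This gives $\mu_i=\mu_i'\otimes\bigotimes_{j\neq i}\p_j$. So the miss rate of $a$ is $\E\sum_iX_i(1-a_i)$ plus a nonnegative contribution of the singular parts. The stated policy minimizes the first term. It also makes the second term vanish, since under the singular part of $\mu_i$ we have $X_i=\infty$ and $X_j<\infty$ for all $j\neq i$.
\end{proof}

\section{Large-scale analysis with correlated requests}\label{sec:main}

For a limit to exist, systems of different sizes must be related in some way. We take them to be growing portions of one statistically homogeneous catalog.

\begin{assumption}\label{ass:stat}
The catalog $(\Phi_i)_{i\in\Z}$ has the same law as $(\Phi_{i+1})_{i\in\Z}$.
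\end{assumption}

Denote the common mean rate by $\lambda$. The items need not be equally popular. No ergodicity is assumed, so their long-run request frequencies may be any integrable stationary sequence, for instance a sample from a popularity distribution $L$.

Fix intervals $I_1\subset I_2\subset\cdots$ with $|I_N|=N$ and union $\Z$. The $N$-th system serves the items in $I_N$ and \emph{observes only their requests}. Let $\F_N$ be the $\sigma$-algebra on $\Omega=\mathbb{W}^\Z$ generated by the coordinates in $I_N$.

\subsection{The limit distribution}

Let $\sigma$ be the shift $(\sigma w)_j=w_{j+1}$, and let $\mathcal I$ be its invariant $\sigma$-algebra. By Assumption~\ref{ass:stat},
\begin{equation}\label{eq:shift}
\mu_{i+1}(A)=\mu_i(\sigma A).
\end{equation}
A \emph{reference measure} is a probability $\nu\gg\mu_0$ that is equivalent to the measure $A\mapsto\nu(\sigma A)$. By \eqref{eq:shift} it dominates every $\mu_i$. One always exists, namely $(3\lambda)^{-1}\sum_i2^{-|i|}\mu_i$. If the infinite catalog has stochastic intensities, the natural choice is $\nu=\p$.

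Fix a reference measure and put $Y_i=d\mu_i/d\nu$. These are the intensities available to an observer of the whole infinite catalog. In general $\nu$ is not invariant and $(Y_i)$ is not stationary. Its empirical distribution converges nonetheless. Weak convergence ``in probability'' below means that the L\'evy distance tends to zero in probability.

\begin{lemma}\label{lem:limit}
The averages $A_N=N^{-1}\sum_{i\in I_N}\sqrt{Y_i}$ converge in $L^2(\nu)$ to a function $h\geq0$, and the finite measure $h^2\nu$ is $\sigma$-invariant. Let $H$ be the conditional distribution function of $Y_0/h^2$ given $\mathcal I$, under $h^2\nu$. For $x\geq0$ set
\begin{equation}\label{eq:Ginf}
G_\infty(x)=H(x/h^2)\ \text{ on }\{h>0\},\qquad G_\infty(x)=1\ \text{ on }\{h=0\}.
\end{equation}
Then the empirical distribution of $(Y_i)_{i\in I_N}$ converges weakly to $G_\infty$ in $\nu$-probability. If $C_N/N\to c\in(0,1]$, then
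\begin{equation}\label{eq:L1}
S_N:=\frac1NT_{C_N}\big((Y_i)_{i\in I_N}\big)\longrightarrow\ell(c):=\int_0^{1-c}Q_\infty(p)\,dp\qquad\text{in }L^1(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $J>0$ be the density of $A\mapsto\nu(\sigma A)$ with respect to $\nu$. For $f\geq0$,
\begin{equation}\label{eq:cov}
\int_{\sigma A}f\,d\nu=\int_AJ\,(f\circ\sigma)\,d\nu .
\end{equation}
Hence $Uf=\sqrt J\,(f\circ\sigma)$ is a unitary operator on $L^2(\nu)$. By \eqref{eq:shift} and \eqref{eq:cov} we have $Y_{i+1}=J\,(Y_i\circ\sigma)$, so $\sqrt{Y_i}=U^i\sqrt{Y_0}$. Von Neumann's mean ergodic theorem gives $A_N\to h$ in $L^2(\nu)$ with $Uh=h$, that is, $h^2=J\,(h^2\circ\sigma)$. So $\{h>0\}$ is invariant up to null sets, and $h^2\nu$ is invariant by \eqref{eq:cov}.

On $\{h>0\}$ the ratios $Z_i=Y_i/h^2$ satisfy $Z_{i+1}=Z_i\circ\sigma$. Apply Birkhoff's theorem under $h^2\nu$, for both $\sigma$ and $\sigma^{-1}$, to the indicators of $\{Z_0\leq x\}$ with $x$ rational. It shows that the empirical distribution of $(Z_i)_{i\in I_N}$ converges weakly to $H$, almost everywhere on $\{h>0\}$. Multiplying by $h^2$ gives the limit \eqref{eq:Ginf} on this set. On $\{h=0\}$, the fraction of indices with $Y_i>\varepsilon$ is at most $A_N/\sqrt\varepsilon$, which tends to zero in probability there. This proves the convergence to $G_\infty$.

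Lemma~\ref{lem:quant}(a), applied along almost surely convergent subsequences, now gives $S_N\to\ell(c)$ in probability. By \eqref{eq:root}, $S_N\leq(N/C_N)^2A_N^2$. Since $A_N$ converges in $L^2$, the sequence $A_N^2$ is uniformly integrable. The same is then true of $S_N$, and \eqref{eq:L1} follows.
\end{proof}

\subsection{Asymptotic behavior of the optimal policy}

The $N$-th system cannot compute the $Y_i$. Its Palm measures are the restrictions of the $\mu_i$ to $\F_N$. By Proposition~\ref{prop:opt}, its optimal policy ranks the items by
\[
Y_i^{(N)}=\E_\nu[Y_i\mid\F_N],\qquad i\in I_N .
\]
For $\nu=\p$ these are the stochastic intensities with respect to the history of the $N$ items. Let $\widehat G_N$ be their empirical distribution function, and let $\widehat\theta_N=\widehat Q_N(1-C_N/N)$. Items above $\widehat\theta_N$ are stored, and items below it are not.

\begin{theorem}\label{thm:main}
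Let Assumption~\ref{ass:stat} hold, let $\nu$ be any reference measure, and let $C_N/N\to c\in(0,1]$.
\begin{enumerate}
\item[(a)] In $\nu$-probability, $\widehat G_N\Rightarrow G_\infty$, and the distance from $\widehat\theta_N$ to $[Q_\infty(1-c),Q_\infty((1-c)+)]$ tends to zero. In particular, $\widehat\theta_N\to\theta^*:=Q_\infty(1-c)$ in probability on the event that $Q_\infty$ is continuous at $1-c$.
\item[(b)] The optimal miss probability satisfies
\[
\lim_{N\to\infty}M_N^*(C_N)=M_\infty(c):=\frac1\lambda\,\E_\nu\int_0^{1-c}Q_\infty(p)\,dp .
\]
Moreover, $M_N^*(C)\geq M_\infty(C/N)$ for all $1\leq C\leq N$.
\item[(c)] If the infinite catalog has stochastic intensities and $\nu=\p$, then $G_\infty(x)=\p(\lambda_0(0)\leq x\mid\mathcal I)$. If the catalog is also ergodic in the index, then $G_\infty$ and $\theta^*$ are deterministic.
\end{enumerate}
\end{theorem}

The argument runs in the opposite direction to that of \citet{cfp24}. We first find the limit of the performance, by building a nearly optimal policy out of local ones. We then recover the distribution of the intensities from the performance at all memory sizes.

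\begin{proof}
Put $\widehat S_N=N^{-1}T_{C_N}(Y^{(N)})$, so that $\E_\nu\widehat S_N=m_N^*(C_N)/N$. Since $T_{C_N}$ is concave, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\widehat S_N\geq\E_\nu[S_N\mid\F_N].
\end{equation}
Together with \eqref{eq:L1}, this yields $\liminf_N\E_\nu\widehat S_N\geq\E_\nu\ell(c)$.

For the upper bound, fix integers $n\leq R$ and $1\leq D<cn$. Consider the policy that serves the items of $I_n$ with a memory of size $D$, observes the items of $I_R$, and ranks by $Y_i^{(R)}$. Its miss rate is
\[
r_{n,R}=\E_\nu T_D\big((Y_i^{(R)})_{i\in I_n}\big).
\]
By Assumption~\ref{ass:stat}, the translate of this policy that serves $I_n+j$ and observes $I_R+j$ has the same miss rate.

For $N\geq R$, the integers $j$ with $I_R+j\subset I_N$ form an interval with $N-R+1$ elements. Take every $n$-th of them, starting with the first. The blocks $I_n+j$ so obtained are disjoint, there are at most $N/n$ of them, and they cover all but at most $R$ items of $I_N$. Run the translated policy on each block, and never store the remaining items. This is a causal policy for the $N$-th system. It uses at most $ND/n$ places, which is less than $C_N$ for large $N$. Therefore
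\[
\E_\nu\widehat S_N\leq\frac{r_{n,R}}{n}+\frac{R\lambda}{N}\qquad\text{for large }N.
\]
As $R\to\infty$, martingale convergence gives $Y_i^{(R)}\to Y_i$ in $L^1(\nu)$. Since $T_D$ is Lipschitz, we obtain
\[
\limsup_N\E_\nu\widehat S_N\leq\frac1n\E_\nu T_D\big((Y_i)_{i\in I_n}\big).
\]
Take $D=\lceil cn\rceil-1$ and let $n\to\infty$. By \eqref{eq:L1}, the right side tends to $\E_\nu\ell(c)$. This proves the limit in (b). Splitting $jN$ items into $j$ separately managed blocks shows that $M_{jN}^*(jC)\leq M_N^*(C)$. Letting $j\to\infty$ gives the inequality in (b).

We turn to (a). The two sides of \eqref{eq:jensen} are ordered, and we have just shown that their means have the same limit. Their difference therefore tends to zero in $L^1(\nu)$. The right side tends to $\ell(c)$ in $L^1(\nu)$, by \eqref{eq:L1} and martingale convergence. Hence $\widehat S_N\to\ell(c)$ in $L^1(\nu)$.

This holds for every $c$ and every sequence $C_N$ with $C_N/N\to c$. Using it with $\lfloor(1-p)N\rfloor$ and $\lceil(1-p)N\rceil$, we get from \eqref{eq:T} that
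\[
\int_0^p\widehat Q_N\longrightarrow\int_0^pQ_\infty\quad\text{in }L^1(\nu),\qquad0<p<1 .
\]
Every subsequence has a further subsequence along which, almost surely, this convergence holds for all rational $p$. Along it, Lemma~\ref{lem:quant}(b) gives $\widehat G_N\Rightarrow G_\infty$ almost surely, and Lemma~\ref{lem:quant}(a) gives the assertion on $\widehat\theta_N$. This proves (a).

Finally, if $\nu=\p$, then $J=1$ and $Y_i=Y_0\circ\sigma^i$. Birkhoff's theorem under $\p$ identifies the limit in Lemma~\ref{lem:limit} as $\p(Y_0\leq\cdot\mid\mathcal I)$, which is (c).
\end{proof}

The theorem gives no rate, and none holds in this generality.

\begin{proposition}\label{prop:slow}
For every sequence $\varepsilon_N\to0$ there is a catalog that satisfies Assumption~\ref{ass:stat}, has stochastic intensities bounded by $2$, and for which $M_\infty(1/2)=0$ but $M_N^*(\lfloor N/2\rfloor)\geq\varepsilon_N$ for all large $N$.
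\end{proposition}

\begin{proof}
Choose a positive random variable $q$ with $\p(q\geq2N)\geq4\varepsilon_N$ for large $N$. Given $q$, let $\xi(t)\in\{-1,1\}$ be redrawn by a fair coin at the points of a Poisson process of rate $q$. Give each item an independent Poisson process of candidates, of rate $2$. A candidate of item $i$ at time $t$ is a request if $\xi(t)=(-1)^i$. Since $\xi$ and $-\xi$ have the same law, Assumption~\ref{ass:stat} holds, with $\lambda=1$.

The infinite catalog has requests in every time interval, and their parities reveal the past of $\xi$. So we may take $\nu=\p$, and $Y_i=1+(-1)^i\xi(0-)$. Half of these values vanish, whence $M_\infty(1/2)=0$.

In the $N$-th system, let $B$ be the event that the last redraw before time $0$ is more recent than the last candidate of the $N$ items. Then $\p(B\mid q)=q/(q+2N)$, so $\p(B)\geq2\varepsilon_N$. Given $B$, the value $\xi(0-)$ is a fair coin independent of the observed past. Any policy with memory $C\leq N/2$ therefore has miss rate
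\[
\E\sum_{i\in I_N}Y_i(1-a_i)\geq\E\Big[\one_B\sum_{i\in I_N}(1-a_i)\Big]\geq(N-C)\,\p(B)\geq N\varepsilon_N .\qedhere
\]
\end{proof}

\section{Policies with a deterministic threshold}\label{sec:threshold}

We now drop Assumption~\ref{ass:stat} and ask when a deterministic threshold predicts the optimal performance. In this section the catalog is finite and of one of two kinds. Either it has stochastic intensities $X_i=\lambda_i(0)$, with any dependence, or it is independent and $X_i$ is as in Proposition~\ref{prop:ind}. In both cases $m_N^*(C)=\E T_C(X)$ and $\E X_i\leq\lambda_i$. Let $\widehat G_N$ be the empirical distribution function of the $X_i$, and put
\[
\overline G_N=\E\widehat G_N,\qquad K(x)=\#\{i:X_i>x\},\qquad k(x)=\E K(x),\qquad v(x)=\Var K(x).
\]
Note that $\int_0^\infty k\leq\lambda^N$.

For real $C\in(0,N]$ let $\theta=\overline Q_N(1-C/N)$. The \emph{threshold policy} stores the items with $X_i>\theta$. It stores those with $X_i=\theta$ according to independent coins, biased so that the mean occupation is $C$. If $B_i$ indicates that item $i$ is stored, then $X_i(1-B_i)=\min(X_i,\theta)-\theta B_i$ almost surely. The miss rate of this policy is thus $\int_0^\theta k-\theta C$, that is,
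\begin{equation}\label{eq:mbar}
\overline m_N(C)=\int_0^\infty(k(x)-C)^+dx=N\int_0^{1-C/N}\overline Q_N(p)\,dp .
\end{equation}
Write $\overline M_N=\overline m_N/\lambda^N$. For integer $C$, \eqref{eq:T} gives
\begin{equation}\label{eq:gap}
\Delta_N(C):=m_N^*(C)-\overline m_N(C)=\int_0^\infty\delta(x)\,dx,\qquad\delta=\E(K-C)^+-(k-C)^+ .
\end{equation}
Let $d=|k-C|$. Then $\delta=\E(K-k-d)^+$ if $k\leq C$, and $\delta=\E(k-K-d)^+$ otherwise. Since $\E|K-k|\leq\sqrt v$ and $(z-d)^+\leq z^2/(4d)$,
\begin{equation}\label{eq:delta}
0\leq\delta\leq\sqrt v/2,\qquad\delta\leq v/(4d)\quad\text{if }d>0 .
\end{equation}

\begin{theorem}\label{thm:sum}
With $f(x)$ the fractional part of $k(x)$,
\begin{equation}\label{eq:sum}
\sum_{C=1}^N\Delta_N(C)=\frac12\int_0^\infty\big[v(x)-f(x)(1-f(x))\big]\,dx .
\end{equation}
For a sequence of catalogs with $\lambda^N=O(N)$, the following are equivalent:
\begin{enumerate}
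\item[(i)] $\Delta_N(C_N)=o(N)$ whenever $C_N/N\to c\in(0,1]$;
\item[(ii)] $\int_0^\infty\Var\widehat G_N(x)\,dx\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $z\in[0,N]$ has fractional part $u$, then $\sum_{C=1}^N(z-C)^+=\frac12z(z-1)+\frac12u(1-u)$. Applying this to the integer $K(x)$ and to $k(x)$ in \eqref{eq:gap} gives \eqref{eq:sum}.

Let $V_N=\int_0^\infty v$, so that (ii) reads $V_N=o(N^2)$. Assume (i). Since $0\leq\Delta_N\leq\lambda^N$, bounded convergence gives
\[
\frac1{N^2}\sum_{C=1}^N\Delta_N(C)=\int_0^1\frac{\Delta_N(\lceil cN\rceil)}{N}\,dc\longrightarrow0 .
\]
By \eqref{eq:sum} and $f\leq k$, we have $V_N\leq2\sum_C\Delta_N(C)+\lambda^N$, and (ii) follows.

Conversely, let $b=2\lambda^N/C_N=O(1)$. For $x\geq b$, Markov's inequality gives $k(x)\leq C_N/2$. Use the first bound of \eqref{eq:delta} and the Cauchy--Schwarz inequality on $[0,b]$, and the second bound beyond $b$. This gives $\Delta_N(C_N)\leq\frac12\sqrt{bV_N}+V_N/(2C_N)$, which is $o(N)$ under (ii).
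\end{proof}

For an i.i.d.\ sample, \eqref{eq:sum} is a form of the classical relation between the Lorenz curve and Gini's mean difference. As an application with dependence, suppose that the $X_i$ split into independent groups of size at most $n$. Then $v\leq nk$, so (ii) holds whenever $n=o(N)$, whatever the laws within the groups.

\section{Optimal performance with independent requests}\label{sec:indep}

\subsection{The limit for heterogeneous catalogs}

Let the $N$-th catalog consist of $N$ independent stationary processes, whose laws may depend on $N$. Let $L_N$ be the empirical distribution of their mean rates, and again put $\widehat\theta_N=\widehat Q_N(1-C_N/N)$.

\begin{assumption}\label{ass:ind}
The family $(L_N)$ is tight, and $\overline G_N\Rightarrow G_\infty$ for some distribution function $G_\infty$.
\end{assumption}

By Markov's inequality, the first condition implies the second along subsequences. The second is necessary for $\widehat G_N$ to have a deterministic limit.

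In a \emph{scale family}, $\Phi_i$ is a copy of one process of unit rate, sped up by the factor $\lambda_i$. Then $X_i$ is distributed as $\lambda_iX$, where $X$ refers to the base process. If $L_N\Rightarrow L$, then Assumption~\ref{ass:ind} holds, and $G_\infty$ is the law of $\Lambda X$ with $\Lambda\sim L$ independent of $X$.

\begin{theorem}\label{thm:indep}
Let Assumption~\ref{ass:ind} hold and let $C_N/N\to c\in(0,1]$. On any probability space carrying all the catalogs, almost surely, $\widehat G_N\Rightarrow G_\infty$ and the distance from $\widehat\theta_N$ to $[Q_\infty(1-c),Q_\infty((1-c)+)]$ tends to zero. Moreover,
\begin{equation}\label{eq:indep}
m_N^*(C_N)=\overline m_N(C_N)+O(\sqrt N),\qquad\frac{m_N^*(C_N)}{N}\longrightarrow\ell(c)=\int_0^{1-c}Q_\infty(p)\,dp<\infty .
\end{equation}
\end{theorem}

The proof is in the Appendix. To compare with Theorem 3 of \citet{cfp24}, take a scale family with stochastic intensities and let $X\sim G$. By Papangelou's theorem, the intensity seen at a request has law $G_0(dx)=x\,G(dx)$. With $\theta^*=Q_\infty(1-c)$, their limit is
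\[
\int\lambda\,G_0(\theta^*/\lambda)\,L(d\lambda)=\E[\Lambda X;\ \Lambda X\leq\theta^*]=\int_0^{G_\infty(\theta^*)}Q_\infty(p)\,dp .
\]
This equals $\ell(c)$ unless $\theta^*$ is a positive atom of $G_\infty$, which their hypotheses exclude. If $L$ has infinite mean, then $\lambda^N/N\to\infty$. Their Theorem 4, that $M_N^*\to0$, is then sharpened by \eqref{eq:indep} to $M_N^*=(\ell(c)+o(1))N/\lambda^N$.

\subsection{Bounds for finite systems}

The next bounds use nothing but independence. In particular, they cover memories much smaller than the catalog.

\begin{theorem}\label{thm:finite}
Consider any $N$ independent stationary processes, and let $1\leq C<N$.
\begin{enumerate}
\item[(a)] We have $0\leq M_N^*(C)-\overline M_N(C)\leq\epsilon_{N,C}\,(1-\overline M_N(C))$, where
\[
\epsilon_{N,C}=\Big(1-\frac CN\Big)\,\p\big(\Bin(N,C/N)=C\big)\leq\sqrt{\frac{1-C/N}{2\pi C}} .
\]
\item[(b)] We have $\sum_{j=1}^N\big(M_N^*(j)-\overline M_N(j)\big)\leq\frac12$.
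\item[(c)] For $0<s<C$, we have $M_N^*(C)\leq\overline M_N(C-s)+e^{-s^2/(2C)}$.
\end{enumerate}
Already for identically distributed renewal processes, the bound with $\epsilon_{N,C}$ in (a) is attained for every $N$ and $C$, and the constant in (b) cannot be lowered.
\end{theorem}

\begin{proof}
(a) Among sums of $N$ independent Bernoulli variables with a given mean, the binomial maximizes the expectation of every convex function \citep[Theorem 3]{hoeffding56}. Hence
\[
\E\min(K,C)\geq\psi(k):=\E\min(\Bin(N,k/N),C).
\]
The derivative $\psi'(k)=\p(\Bin(N-1,k/N)<C)$ is nonnegative and nonincreasing, and $\psi(0)=0$. So $\psi(k)\geq\min(k,C)\,\psi(C)/C$. De Moivre's formula for the mean deviation of the binomial gives $\psi(C)=C(1-\epsilon_{N,C})$. Therefore
\[
\delta=\min(k,C)-\E\min(K,C)\leq\epsilon_{N,C}\min(k,C).
\]
Now integrate, using $\int\min(k,C)\leq\lambda^N-\overline m_N(C)$. The estimate of $\epsilon_{N,C}$ follows from Stirling's formula, whose remainder is positive and decreasing.

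(b) By independence, $v\leq k$. The right side of \eqref{eq:sum} is thus at most $\lambda^N/2$.

(c) Let $B_i$ be the indicators of the threshold policy with mean occupation $C-s$. Distinguishing whether or not $\sum_iB_i\leq C$, we find
\[
T_C(X)\leq\sum_iX_i(1-B_i)+\sum_iX_i\,\one\Big\{\sum_{j\neq i}B_j\geq C\Big\}.
\]
Each indicator is independent of the $X_i$ that it multiplies. Its mean is at most $\p(\sum_jB_j\geq C)$, which is at most $e^{-s^2/(2C)}$ by Bernstein's inequality. Taking expectations proves (c).

For sharpness, put $c=C/N$, and let each inter-request time be $1-c$ plus an exponential variable of mean $c$. Then $\lambda_i=1$, and $X_i$ equals $1/c$ with probability $c$ and $0$ otherwise. So $K(x)\sim\Bin(N,c)$ for $x<1/c$, and $K(x)=0$ beyond. It follows that $\overline M_N(C)=0$ and $M_N^*(C)=\E(\Bin(N,c)-C)^+/C=\epsilon_{N,C}$. By \eqref{eq:sum}, the sum in (b) equals $(1-c)/2$, and $c$ may be arbitrarily small.
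\end{proof}

The same example shows that the order $\sqrt N$ in \eqref{eq:indep} cannot be improved. By part (b), however, such errors are exceptional: in a given catalog, at most $1/(2\varepsilon)$ memory sizes have an error above $\varepsilon$ in the miss probability.

\subsection{The second order term}

For smooth scale families, the error in the total miss rate converges to a constant.

\begin{theorem}\label{thm:second}
Consider an independent scale family with $L_N\Rightarrow L$ and $L(\{0\})=0$. Let $C_N/N\to c\in(0,1)$ and $\theta^*=Q_\infty(1-c)$. Suppose that the law $G$ of $X$ has a density $g$, that $xg(x)$ is bounded, and that $g$ is continuous at $\theta^*/\lambda$ for $L$-almost every $\lambda$. Put
\[
g_*=\int\frac{g(\theta^*/\lambda)}{\lambda}\,L(d\lambda),\qquad v_*=\int G(\theta^*/\lambda)\big(1-G(\theta^*/\lambda)\big)\,L(d\lambda).
\]
If $g_*>0$, then with $\theta_N=\overline Q_N(1-C_N/N)$,
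\[
m_N^*(C_N)=\overline m_N(C_N)+\frac{v_*}{2g_*}+o(1),\qquad\sqrt N\,(\widehat\theta_N-\theta_N)\Rightarrow\mathcal N(0,v_*/g_*^2).
\]
\end{theorem}

The proof is in the Appendix. The second assertion is an instance of the classical asymptotic normality of sample quantiles \citep[see][]{sen68}, and comes out of the same computation.

\section{Parametric examples}\label{sec:examples}

\subsection{Correlated catalogs}

\paragraph{Mutual excitation.} Consider the stationary Hawkes network with intensities
\[
\lambda_i(t)=b+\sum_{j\in\Z}\int_{(-\infty,t)}\varphi_{i-j}(t-s)\,\Phi_j(ds),\qquad b>0,\quad\varphi_j\geq0,\quad\sum_j\int_0^\infty\varphi_j<1 .
\]
The cluster construction \citep{hawkes74} represents it as a shift-equivariant function of an i.i.d.\ sequence, whose $i$-th term consists of the clusters born at item $i$. It is therefore ergodic in the index. By Theorem~\ref{thm:main}(c), the limiting threshold is deterministic and $G_\infty$ is the law of $\lambda_0(0)$.

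\paragraph{Hidden modulation.} Let the $\Lambda_i>0$ be i.i.d.\ with an integrable law $L$. Let $\xi>0$ be an independent, stationary, irreducible finite Markov chain of mean one. Given these, let the $\Phi_i$ be independent Poisson processes with rates $\Lambda_i\xi(t)$. The policy sees only the requests. Averaging over the past recovers $\Lambda_i$, and averaging over the infinite catalog recovers the past of $\xi$. Hence $Y_i=\Lambda_i\xi(0-)$ for $\nu=\p$, and $\theta^*$ is $\xi(0-)$ times the $1-c$ quantile of $L$. The threshold remains random in the limit.

\paragraph{No stochastic intensities.} Let each item be requested periodically, with period one and a uniform phase. If the phases are independent, then $X_i=0$ almost surely and there are no misses. If the phases coincide, we may take $\nu=\mu_0$. Then $Y_i=1$ and $M_\infty(c)=1-c$. In both cases $\mu_i$ is singular with respect to $\p$, so densities with respect to $\p$ cannot tell the two apart. This is why Theorem~\ref{thm:main} needs a general reference measure.

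\subsection{Zipf popularities with $\beta\geq1$}

Take an independent scale family with $\lambda_i=(N/i)^\beta$. Theorem~\ref{thm:indep} gives
\[
M_N^*(C_N)=\frac{\ell(c)+o(1)}{N^{\beta-1}\sum_{i\leq N}i^{-\beta}} .
\]
When $\ell(c)>0$, the miss probability is therefore equivalent to $\ell(c)/\log N$ for $\beta=1$, and to $\ell(c)N^{1-\beta}/\zeta(\beta)$ for $\beta>1$.

For Pareto inter-request times with tail $(1+t)^{-2}$, the variable $X$ is uniform on $[0,2]$. With $\beta=1$ one has $G_\infty(x)=x/4$ for $x\leq2$, and $G_\infty(x)=1-1/x$ beyond. Hence $\ell(0.1)=\frac12+\log5$. For $N=10^2,10^3,10^4$, the displayed formula without the $o(1)$ gives $0.407$, $0.282$ and $0.216$. The simulations of \citet{cfp24} give $0.404$, $0.283$ and $0.214$.

Now let $\beta>1$, $C\to\infty$ and $C/N\to0$. Rescale time so that $\lambda_i=i^{-\beta}$, and let $\kappa=\E X^{1/\beta}$. Then
\[
\frac{k(yC^{-\beta})}{C}=\frac1C\,\E\,\#\{i\leq N:\ i<C(X/y)^{1/\beta}\}
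\]
is at most $\kappa y^{-1/\beta}$ and converges to it. If $C'/C\to1$, dominated convergence in \eqref{eq:mbar} gives
\[
C^{\beta-1}\,\overline m_N(C')\longrightarrow\int_0^\infty(\kappa y^{-1/\beta}-1)^+dy=\frac{\kappa^\beta}{\beta-1}.
\]
By Theorem~\ref{thm:finite}(a) and (c) with $s=C^{2/3}$, the quantity $C^{\beta-1}m_N^*(C)$ has the same limit. The static policy has miss rate $\sum_{C<i\leq N}i^{-\beta}\sim C^{1-\beta}/(\beta-1)$. So the ratio of the optimal to the static miss probability tends to $(\E X^{1/\beta})^\beta$. By Jensen's inequality this is less than one unless $X=1$ almost surely, which is the Poisson case.

\section{Conclusions}\label{sec:conclusions}

The threshold structure of optimal storage in large systems does not depend on independence, on a scale family, or on the existence of stochastic intensities. Stationarity across the catalog suffices. What correlations can destroy is the constancy of the threshold, and Theorem~\ref{thm:sum} measures the resulting error. With independent requests the deterministic approximation is accurate for all popularities and request laws, with a worst case error of order $C^{-1/2}$ and a mean error over memory sizes of at most $1/(2N)$.

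Some questions remain. The convergence in Theorem~\ref{thm:main}(a) is in probability, and we have not determined when it is almost sure. For correlated catalogs with prescribed popularities that depend on $N$, we have the criterion of Theorem~\ref{thm:sum}, but no limit formula when it fails. Finally, our policies know the law of the requests and fetch items at no cost, so the results are fundamental limits rather than algorithms.

\appendix

\section{Appendix: Proofs for independent requests}

We keep the notation of Section~\ref{sec:threshold}, with $C=C_N$. By Hoeffding's inequality, $\p(\pm(K-k)>s)\leq e^{-2s^2/N}$. The expressions for $\delta$ that precede \eqref{eq:delta} then give
\begin{equation}\label{eq:hoeff}
\delta\leq\int_d^\infty e^{-2s^2/N}ds\leq\sqrt N\,e^{-2d^2/N}.
\end{equation}
The following lemma takes the place of uniform integrability.

\begin{lemma}\label{lem:local}
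Suppose that $(L_N)$ is tight and $C_N/N\to c\in(0,1]$. Then there is $b<\infty$ such that $k(b)\leq cN/2$ for all $N$. Moreover, for every $\eta>0$,
\[
\int_0^\infty\delta(x)\,\one\{d(x)\geq\eta N\}\,dx\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Choose $A$ so that, for every $N$, at most $cN/4$ items have $\lambda_i>A$. Let $K'(x)$ count the remaining items with $X_i>x$. Then $K\leq K'+cN/4$, and $\E K'(x)\leq AN/x$ by Markov's inequality. The first claim follows with $b=4A/c$.

By \eqref{eq:hoeff}, the part of the integral over $[0,N^3]$ is at most $N^{7/2}e^{-2\eta^2N}$. For large $N$ we have $cN/4\leq C_N-1$, and so
\[
(K-C_N)^+\leq(K'-1)^+\leq\tfrac12K'(K'-1).
\]
By independence, the last quantity has mean at most $\frac12(\E K')^2\leq\frac12(AN/x)^2$. The part of the integral over $(N^3,\infty)$ is therefore at most $A^2/(2N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}

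For each $x$, Hoeffding's inequality and the Borel--Cantelli lemma give $\widehat G_N(x)-\overline G_N(x)\to0$ almost surely. Applying this on a countable dense set of continuity points of $G_\infty$ yields $\widehat G_N\Rightarrow G_\infty$ almost surely. The assertion on $\widehat\theta_N$ follows from Lemma~\ref{lem:quant}(a).

Let $b$ be as in Lemma~\ref{lem:local}. For large $N$ we have $d(x)\geq cN/4$ on $[b,\infty)$, so $\int_b^\infty\delta\to0$. On $[0,b]$ we use \eqref{eq:delta} with $v\leq N/4$. Hence
\[
0\leq\Delta_N(C_N)\leq b\sqrt N/4+o(1).
\]
Finally, $\overline m_N(C_N)/N\to\ell(c)$ by \eqref{eq:mbar} and Lemma~\ref{lem:quant}(a). \qed

\subsection{Proof of Theorem~\ref{thm:second}}

The function $G_\infty$ is continuous and vanishes at $0$. So $\theta^*>0$ and $G_\infty(\theta^*)=1-c$. The function $\overline G_N$ has density
\[
\overline g_N(x)=\int\lambda^{-1}g(x/\lambda)\,L_N(d\lambda),
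\]
and the integrand is at most $x^{-1}\sup_yyg(y)$. Represent $L_N\Rightarrow L$ by almost surely convergent random variables and use bounded convergence. This gives
\begin{equation}\label{eq:cc}
\overline g_N(x_N)\to g_*\quad\text{and}\quad v(x_N)/N\to v_*\qquad\text{whenever }x_N\to\theta^*,
\end{equation}
also along subsequences. We have $v_*>0$, because $0<G<1$ at any point where $g$ is positive and continuous.

By \eqref{eq:cc}, there is $r\in(0,\theta^*/2)$ such that $\overline g_N\geq g_*/2$ on $[\theta^*-2r,\theta^*+2r]$ for all large $N$. Both $\overline G_N(\theta^*)$ and $\overline G_N(\theta_N)=1-C_N/N$ tend to $1-c$. It follows that $\theta_N\to\theta^*$.

Fix $t\in\mathbb{R}$ and put $x_N=\theta_N+t/\sqrt N$. Since $k(\theta_N)=C_N$, \eqref{eq:cc} gives $(k(x_N)-C_N)/\sqrt N\to-g_*t$. By Lindeberg's theorem,
\begin{equation}\label{eq:clt}
\frac{K(x_N)-C_N}{\sqrt N}\Rightarrow\sqrt{v_*}\,Z-g_*t,
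\end{equation}
where $Z$ is standard normal. The events $\{\widehat\theta_N\leq x_N\}$ and $\{K(x_N)\leq C_N\}$ coincide, which proves the limit law of the threshold.

The variables in \eqref{eq:clt} are bounded in $L^2$. Therefore
\[
\frac{\delta(x_N)}{\sqrt N}\longrightarrow\E\big(\sqrt{v_*}\,Z-g_*t\big)^+-(-g_*t)^+=\E\big(\sqrt{v_*}\,Z-g_*|t|\big)^+ .
\]
For large $N$ and $|t|\leq r\sqrt N$ we have $d(x_N)\geq g_*|t|\sqrt N/2$. By \eqref{eq:hoeff}, the left side is then at most $e^{-g_*^2t^2/2}$. For $|x-\theta_N|>r$, monotonicity of $k$ gives $d(x)\geq g_*rN/2$, and by Lemma~\ref{lem:local} these $x$ contribute $o(1)$ to \eqref{eq:gap}. Changing variables and using dominated convergence, we conclude that
\[
\Delta_N(C_N)\longrightarrow\int_{-\infty}^\infty\E\big(\sqrt{v_*}\,Z-g_*|t|\big)^+dt=\frac{v_*\,\E[(Z^+)^2]}{g_*}=\frac{v_*}{2g_*}.
\]
This completes the proof. \qed

\end{document}
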